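\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\cf}{cf}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\CM}{\mathcal M}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{2^{\aleph_0}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title{The number of siblings of an arbitrary chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two chains are \emph{siblings} if they embed in one another. Laflamme, Pouzet
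and Woodrow described the chains with fewer than continuum many siblings up to
isomorphism. We remove this restriction, and give in ZFC an exact product
formula for the number of siblings of every chain. We compute the factors
explicitly, apart from one exceptional case which involves an Aronszajn line;
the formula is therefore explicit for all scattered chains. We also show that
the exceptional case does occur under $\diamondsuit^+$.
\end{abstract}

\maketitle

\section{Introduction}

Chains that embed in one another are called \emph{equimorphic}, or
\emph{siblings}, and $\sib(C)$ denotes the number of isomorphism types of
siblings of $C$. An ordinal has one sibling, while the rationals have continuum
many. Laflamme, Pouzet and Woodrow \cite{LPW} characterized the chains with
$\sib(C)=\kappa$ for each $\kappa<\CC$. They deduced that $\sib(C)$ is $1$ or
infinite, and that it is $1$, $\aleph_0$ or $\CC$ when $C$ is countable, as
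Thomass\'e had conjectured for all countable relational structures.

The alternative between one and infinitely many siblings has since been proved
for countable $\aleph_0$-categorical structures \cite{LPSW}, countable cographs
\cite{HPW} and direct sums of chains \cite{A}, and refuted for trees and posets
\cite{ALTW}. For chains with at least $\CC$ siblings, we know of no general
result beyond the lower bounds of \cite{LPW}.

In this paper we determine $\sib(C)$ for every chain $C$. We attach a weight to
each left or right indecomposable interval, and prove that $\sib(C)$ is the
largest product of weights over suitably separated families of such intervals
(Theorem \ref{thm:main}). We then compute the weights (Proposition
\ref{prop:sur} and Theorem \ref{thm:weight}). The computation has one
exceptional case, in which we only locate a weight between $2^{<\nu}$ and
$2^\nu$, and we show that this case cannot be excluded in ZFC (Theorem
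\ref{thm:diamond}). The example also gives a consistent negative answer to a
question of \cite{LPW} on labellings.

Two devices are borrowed from \cite{LPW}: replacing condensation classes by
siblings, and storing information in finite condensation classes. Statements of
\cite{LPW} are numbered as in its arXiv version.

We now fix the notation, and refer to \cite{R} and \cite{Je} for the rest. We
write $A\le B$ if $A$ embeds in $B$, $A\equiv B$ if they are siblings, and $A^*$
for the reverse of $A$. The product $A\cdot B$ is the sum of copies of $A$
indexed by $B$, and $\sum^*_{n<\omega}A_n=\cdots+A_1+A_0$. An \emph{interval} is
a non-empty convex set. A \emph{cut} is a decomposition $C=A+B$, where either
part may be empty; it is \emph{interior} to an interval which meets both parts.
Each interval determines two cuts, its \emph{ends}. A self-embedding of an
interval extends to the whole chain by the identity. Finally, $\sub(C)$ is the
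number of isomorphism types of subchains of $C$. Thus $\sib(C)\le\sub(C)$,
$\sub(\sum_i C_i)\le\prod_i\sub(C_i)$, and $\sub(\alpha)=|\alpha|+1$ for an
ordinal $\alpha$.

\section{Surordinals and their siblings}

A \emph{surordinal} is a chain which does not embed $1+\omega^*$, that is, one
in which every interval $[x,y]$ is well ordered. Every chain is partitioned into
its maximal surordinal intervals. By Jullien's normal form (\cite{J}, see
\cite[\S3]{LPW}), a surordinal $E$ that is not an ordinal can be written
\[ E=\textstyle\sum^*_{n<\omega}\omega^{\alpha_n}+\gamma,
   \qquad \alpha_0\le\alpha_1\le\cdots, \]
with $\gamma$ an ordinal, and among the representations with $\gamma=0$ the
sequence $(\alpha_n)$ is unique. Put $\beta=\beta(E)=\sup_n(\alpha_n+1)$; this
is the least ordinal such that $\omega^\beta\cdot\omega^*\not\le E$.

If $\gamma<\omega^\beta$, Cantor's normal form lets us absorb $\gamma$ in the
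sum. We then take $\gamma=0$ and call $E$ \emph{pure}. Otherwise $\gamma$ is the
largest ordinal embeddable in $E$. It follows that the pair $(\beta,\gamma)$ is
a complete invariant for equimorphy. In particular a pure surordinal is a
sibling of each of its non-empty initial segments.

If $E$ is not pure, its \emph{head} is the initial segment
$H=\sum^*_n\omega^{\alpha_n}+\omega^\beta$. It consists of the $x$ for which
$E_{\le x}$ is pure. For $x\in H$ the equimorphy types of $H_{\le x}$ and
$H_{\ge x}\cong\omega^\beta$ do not depend on $x$. Hence:
\begin{equation}\label{eq:head}
\text{self-embeddings of $H$ move any point above, and below, any other.}
\end{equation}

Let $t(\beta)=\kappa^{\aleph_0}$, where $\kappa$ is the least cardinality of a
non-empty final segment of $\beta$. So $t(\beta)=1$ when $\beta$ is a successor.

\begin{proposition}\label{prop:sur}
Let $E$ be a surordinal which is not an ordinal, and let $\beta=\beta(E)$. If
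$E$ is not pure, then $\sib(E)=t(\beta)$. If $E$ is pure and $\beta\ge2$, then
$\sib(E)=|E|\cdot t(\beta)$.
\end{proposition}

\begin{proof}
Consider the non-decreasing sequences $(\alpha_n)$ with
$\sup_n(\alpha_n+1)=\beta$. Say that two of them have a common tail if they
become equal when finitely many initial terms are deleted from each.

There are $t(\beta)$ classes for this relation. The upper bound is clear, and
settles the successor case. If $\beta$ is a limit, split a final segment of
$\beta$ into consecutive intervals $\Lambda_n$ ($n<\omega$) whose cardinalities
are at least $2$, non-decreasing, and of supremum $\kappa$. For every infinite
$N\subseteq\omega$ we have $\prod_{n\in N}|\Lambda_n|=\kappa^{\aleph_0}$.
Splitting $\omega$ into infinitely many infinite sets, we get
$\kappa^{\aleph_0}$ elements of $\prod_n\Lambda_n$, any two of which differ
infinitely often. No two of them have a common tail.

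If $E$ is not pure, deleting initial terms of the sequence does not change the
type. Conversely, isomorphic surordinals have isomorphic pure initial segments,
so their sequences have a common tail by uniqueness of the normal form. Hence
$\sib(E)=t(\beta)$. If $E$ is pure, its siblings correspond to the sequences
themselves. For $\beta\ge2$ there are
$(|\beta|+\aleph_0)\cdot t(\beta)=|E|\cdot t(\beta)$ of these.
\end{proof}

\begin{example}
For an infinite cardinal $\kappa$, the chain $\sum^*_n\omega^{\kappa+n}$ has
$\kappa\cdot\CC$ siblings. The value $\kappa^{\aleph_0}$ given by
\cite[Proposition 3.4(3)]{LPW} is thus too large when $\kappa>\CC$ has
cofinality $\omega$. The main theorems of \cite{LPW} need only the lower bound
$\CC$ in this case, and are unaffected.
\end{example}

\section{Structure results}

A \emph{left tail} of $C$ is an infinite interval that embeds in each of its
non-empty initial segments; it has no least element. \emph{Right tails} are
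defined dually. A chain is \emph{mixed} if it embeds both $\omega+1$ and
$1+\omega^*$, that is, if neither it nor its reverse is a surordinal.

\begin{defin}\label{def:weight}
The \emph{weight} $\wt I$ of a left tail $I$ of $C$ is defined as follows.
\begin{enumerate}
\item[(a)] If $I$ is a reverse ordinal, then $\wt I=1$.
\item[(b)] If $I$ is a surordinal but not a reverse ordinal, then
$\wt I=\sib(E)$, where $E$ is the maximal surordinal interval containing $I$.
\item[(c)] If $I$ is mixed, then $\wt I=\sub(I)$.
\end{enumerate}
The weight of a right tail is its weight in $C^*$.
\end{defin}

These cases are exhaustive, since a left tail that is a reverse surordinal is a
reverse ordinal. In case (b), $I$ is a pure initial segment of $E$ and
$\beta(E)\ge2$, so Proposition \ref{prop:sur} gives the weight. An interval that
is a tail on both sides is mixed. Every weight is $1$ or infinite, and a tail of
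weight greater than $1$ embeds $\omega\cdot\omega^*$ or $\omega^*\cdot\omega$.

A cut $C=A+B$ is \emph{stable} if either no self-embedding of $C$ sends a point
of $A$ into $B$, or none sends a point of $B$ into $A$. A family $\CF$ of tails
is \emph{separated} if any two of its members lie on opposite sides of some
stable cut. We put $\wt\CF=\prod_{I\in\CF}\wt I$, the empty product being $1$.

\begin{theorem}\label{thm:main}
For every chain $C$,
\[ \sib(C)=\max\{\wt\CF:\ \CF\text{ is a separated family of tails of }C\}. \]
\end{theorem}

In particular $\sib(C)=1$ if all tails have weight $1$, and otherwise $\sib(C)$
is infinite; this contains \cite[Theorem 3.1]{LPW}.

It remains to compute the weight of a mixed tail. Call a chain \emph{simple} if
it is a finite sum of ordinals and reverse ordinals. The \emph{blocks} of a
chain $X$ are the classes of the equivalence relation ``the closed interval
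between $x$ and $y$ is simple''. Put
\[ w(X)=\prod_{E\text{ a block of }X}(|E|+1)^{\aleph_0}. \]
An \emph{Aronszajn line} is a chain of regular uncountable cardinality $\nu$
which embeds neither $\nu$ nor $\nu^*$, and in which the complement of any set
of fewer than $\nu$ points has fewer than $\nu$ convex components.

\begin{theorem}\label{thm:weight}
Let $K$ be a mixed tail with $\nu$ blocks. Then $\sub(K)=\sub(K)^{\aleph_0}$,
and either $\sub(K)=w(K)$, or else the blocks form an Aronszajn line and
\[ 2^{<\nu}\le\sub(K)<2^\nu=w(K). \]
\end{theorem}

A scattered chain of regular uncountable cardinality $\nu$ embeds $\nu$ or
$\nu^*$ \cite[Theorem 5.28]{R}. So the second alternative never arises in a
scattered chain, or in a countable union of scattered chains. Nor does it arise
in a set of reals.

By Laver's theorem \cite{L} (see \cite[\S4]{LPW}), every scattered chain is a
finite sum of singletons and tails. For such sums the formula simplifies.

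\begin{corollary}\label{cor:scattered}
If $C$ is a finite sum of singletons and tails, then $\sib(C)$ is the largest
weight of these tails, or $1$ if there are none. In particular
$\sib(K)=\sub(K)$ for every mixed chain $K$ that is a tail of itself.
\end{corollary}

Every $\kappa$ with $1<\kappa<\CC$ satisfies $\kappa<\kappa^{\aleph_0}$. The
next result shows that this inequality is what makes surordinals responsible for
the values found in \cite{LPW}.

\begin{corollary}\label{cor:omega}
If $\sib(C)<\sib(C)^{\aleph_0}$, then $C$ or $C^*$ has a maximal surordinal
interval $E$ which is pure and satisfies $\sib(C)=\sib(E)=|E|$.
\end{corollary}

The trichotomy for countable chains is the case $\mu=\aleph_0$ of the following.

\begin{corollary}\label{cor:spectrum}
Let $\mu$ be an infinite cardinal. On the chains of cardinality at most $\mu$
that embed no Aronszajn line, $\sib$ takes exactly the values $1$ and
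$\kappa^\lambda$, where $\aleph_0\le\kappa\le\mu$ and $1\le\lambda\le\mu$. Each
value is taken by a scattered chain.
\end{corollary}

One would like to delete the second alternative of Theorem \ref{thm:weight}. For
chains of cardinality $\aleph_1$ it is impossible if $\CC=2^{\aleph_1}$.
However, it does occur in the constructible universe.

\begin{theorem}\label{thm:diamond}
Assume $\diamondsuit^+$. There is a dense chain $L$ of cardinality $\aleph_1$
which has only $\aleph_1$ subsets up to automorphism. Consequently
\[ \sib(L\cdot\omega)=\sub(L\cdot\omega)=\aleph_1<2^{\aleph_1}=w(L\cdot\omega). \]
\end{theorem}

Problem 4.2 of \cite{LPW} asks whether an infinite chain $C$ always has
$2^{|C|}$ non-isomorphic labellings by two or more labels. Under
$\diamondsuit^+$ the chain $L$ shows that it does not.

\section{Proofs}

We first study mixed tails and prove Theorem \ref{thm:weight}. We then prove the
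two inequalities of Theorem \ref{thm:main}, the corollaries, and Theorem
\ref{thm:diamond}.

\subsection{Preliminaries}

We use two standard facts. First, if $\pi$ is infinite, any at most $\pi$ sets
of size $\pi$ have pairwise disjoint subsets of size $\pi$. Second, if $\lambda$
is infinite, $\kappa>2^\lambda$ and $\mu^\lambda<\kappa$ for all $\mu<\kappa$,
then $\kappa^\lambda$ is $\kappa$ when $\cf\kappa>\lambda$, and
$\kappa^{\cf\kappa}$ otherwise \cite[Theorem 5.20]{Je}. The next lemma is also
known; part (2) is usually credited to Hajnal and Shelah, and part (3) goes back
to Hausdorff.

\begin{lemma}\label{lem:card}
\begin{enumerate}
\item For a non-empty family $(\kappa_j)_{j\in\Lambda}$ of infinite cardinals,
there is a non-empty $\Lambda'\subseteq\Lambda$ with
$\prod_{j\in\Lambda}\kappa_j=(\sup_{j\in\Lambda'}\kappa_j)^{|\Lambda'|}$.
\item For an infinite cardinal $\alpha$, the set
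$\{\alpha^\lambda:\lambda\ge\aleph_0,\ 2^\lambda<\alpha\}$ is finite.
\item If $\lambda$ is an infinite cardinal and a chain $D$ embeds neither
$\lambda$ nor $\lambda^*$, then $|D|\le2^{<\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Well order $\Lambda$ so that $\kappa_j$ is non-decreasing, and split it into
finitely many intervals of types $\omega^\xi$. One of them, $\Lambda'$, carries
the whole product, and it splits into $|\Lambda'|$ cofinal subsets.

(2) Let $\alpha_\lambda$ be least with $\alpha_\lambda^\lambda\ge\alpha$. It is
non-increasing in $\lambda$, so it takes finitely many values. Also
$\mu^\lambda<\alpha_\lambda$ for $\mu<\alpha_\lambda$, so
$\alpha^\lambda=\alpha_\lambda^\lambda$ is $\alpha_\lambda$ or
$\alpha_\lambda^{\cf\alpha_\lambda}$.

(3) Fix a well ordering of $D$. Locate $x\in D$ by repeatedly comparing it with
the first element that is consistent with the previous comparisons, until $x$
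itself is reached. The elements used below $x$ increase and those above $x$
decrease. So $x$ is determined by a binary sequence of length less than
$\lambda$.
\end{proof}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item A chain is simple if and only if it embeds neither $\omega\cdot\omega^*$
nor $\omega^*\cdot\omega$.
\item Every block is a sum of ordinals and reverse ordinals indexed by an
interval of $\BZ$.
\item If the points of $D\subseteq X$ lie in distinct blocks, there is $S$ with
$D\subseteq S\subseteq X$ and $|S|\le|D|+\aleph_0$ such that they lie in
distinct blocks of $Y$ whenever $S\subseteq Y\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If one of these two chains embeds in a finite sum, it embeds in a summand;
so it does not embed in a simple chain. Conversely, let $X$ be non-simple, and
let $A$ be the union of its simple initial segments. If $A$ is not simple, it
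has no largest element and no simple non-empty final segment. Each such segment
then contains a copy of $\omega^*$, and $\omega^*\cdot\omega\le A$. If $A$ is
simple, the dual argument gives $\omega\cdot\omega^*\le X\setminus A$.

(2) Let $x$ lie in the block $E$. If $E_{\ge x}$ has countable cofinality, it is
a sum of at most $\omega$ simple intervals. Otherwise its countable subsets are
bounded, so it is simple by (1). The same applies below $x$.

(3) By (1), add a countable witness between each two points of $D$.
\end{proof}

Two points of $X$ are in the same \emph{finite condensation class} if only
finitely many points lie between them. Let $F(X)$ be the chain of those classes
which are finite, each labelled by its cardinality. The points between two
members of $F(X)$ form an interval without endpoints, which embeds $\BZ$. If the
$X_i$ have no endpoints, then $F(\sum X_i)=\sum F(X_i)$. For a chain $u$
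labelled by positive integers, put
\[ [u]=\sum_{d\in u}(\BZ+u(d)+\BZ),\qquad\text{so that }F([u])\cong u. \]
A \emph{word} is a labelled chain whose first point has label $3$, whose last
point has label $4$, and whose remaining points, of which there is at least one,
have labels in $\{1,2\}$. An \emph{occurrence} in $X$ is an interval of $F(X)$
that is a word. Distinct occurrences are disjoint.

\subsection{Mixed tails}

Two chains \emph{have the same germ} if they have isomorphic non-empty final
segments.

\begin{lemma}\label{lem:germ}
Let $K$ be a mixed right tail with a least element, and let $\theta$ be its
cofinality. Then $\sub(K)^\theta=\sub(K)$. Moreover $K$ has $\sub(K)$ siblings
with pairwise distinct germs, in each of which $K$ embeds with a cofinal and
coinitial image.
\end{lemma}

\begin{proof}
Let $\CS$ be the set of types of the subchains of $K$ that are bounded above,
and let $\tau=|\CS|$. Each member of $\CS$ embeds with bounded image in every
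non-empty final segment of $K$. So $\CS$ is closed under well ordered sums of
length less than $\theta$, and every $\theta$-sum of its members embeds in $K$.
Since $K$ is mixed, $\BZ\in\CS$.

Write $K=1+\sum_{i<\theta}K_i$ with $0\ne K_i\in\CS$; thus
$\sub(K)\le\tau^\theta$. Put $K_i'=\BZ+K_i+\BZ$. For a sequence
$Y=(Y_i)_{i<\theta}$ of non-empty members of $\CS$ without endpoints, let
\[ K(Y)=1+\sum_{i<\theta}(K'_i+Y_i). \]
This is a sibling of $K$ in which $K$ embeds cofinally and coinitially. It
suffices to show that the number $g$ of germs of these chains is at least
$\tau^\theta$, since $g\le\sub(K)\le\tau^\theta$.

Let $\lambda$ be the least cardinal such that neither $\BZ\cdot\lambda$ nor
$\BZ\cdot\lambda^*$ is in $\CS$, and let $\pi=2^{<\lambda}$. Then
$\theta\le\lambda\le\pi$. For $X\in\CS$ the chain $F(X)$ embeds neither
$\lambda$ nor $\lambda^*$, so $|F(X)|\le\pi$ by Lemma \ref{lem:card}(3). Hence
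$|F(K(Y))|\le\pi$. On the other hand, for each cardinal $0<\rho<\lambda$ there
are $2^\rho$ words $m$, with middle part of type $\rho$ or $\rho^*$, such that
$[m]\in\CS$. Fix a set $\CW$ of $\pi$ pairwise non-isomorphic words $m$ with
$[m]\in\CS$.

\smallskip\noindent\emph{Claim 1. If $\rho\in\{1,\theta\}$ and
$\tau^\rho>\pi^\rho$, then $g\ge\tau^\rho$.}

Given $(X_j)_{j<\rho}$ in $\CS$, let each $Y_i$ be one of the chains
$\BZ+1+\BZ+X_j+\BZ+1+\BZ$, with every $j$ used cofinally often. If $K(Y)$ has
the same germ as a fixed $K(Y^0)$, then each $\BZ+X_j+\BZ$ is isomorphic to the
interval between two members of $F(K(Y^0))$. As $\BZ+X+\BZ$ determines $X$, each
germ arises from at most $\pi^\rho$ of the $\tau^\rho$ sequences. The claim
follows.

\smallskip\noindent\emph{Claim 2. If $\tau<2^\pi$, then $g\ge\pi^\theta$.}

First, fewer than $\pi$ members of $\CW$ occur in any $X\in\CS$. Otherwise fix
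$\pi$ pairwise non-isomorphic occurrences, and for each set of them form the
union $U$ of their convex hulls in $X$. The classes at the ends of these hulls
have size $3$, $4$ or $7$ in $U$, and the other classes are unchanged. So the
maximal intervals of $F(U)$ labelled in $\{1,2\}$ are the middle parts of the
chosen words. This gives $2^\pi$ types in $\CS$, a contradiction.

We can therefore choose pairwise disjoint sets $\CW_i\subseteq\CW$
($i<\theta$) of size $\pi$ such that no member of $\CW_i$ occurs in
$\sum_{j\le i}K'_j$. For $m\in\prod_i\CW_i$ put $Y_i=[m_i]$. Every occurrence in
$K(Y)$ either is one of the inserted words or lies in a single $K_j'$. Thus the
inserted $m_i$ is the first occurrence in $K(Y)$ of a word of $\CW_i$. If two
sequences $m,m'$ give the same germ, it follows that $m_i=m_i'$ for all large
$i$. Since $\prod_i\CW_i$ contains $\pi^\theta$ sequences any two of which
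differ cofinally often, the claim is proved.

\smallskip
If $\tau^\theta>\pi^\theta$, use Claim 1 with $\rho=\theta$. Suppose
$\tau^\theta\le\pi^\theta$. If $\tau<2^\pi$, use Claim 2. If $\tau\ge2^\pi$,
then $\tau^\theta\le\pi^\theta\le2^\pi\le\tau$, and Claim 1 with $\rho=1$
applies.
\end{proof}

Every right tail is a sibling of its non-empty final segments. Hence
$\sub(K)^{\aleph_0}=\sub(K)$ for every mixed tail $K$.

\begin{lemma}\label{lem:count}
Let $X$ have $\nu\ge\aleph_0$ blocks, and suppose $\sub(X)<2^\nu$. Then the
blocks form an Aronszajn line and $2^{<\nu}\le\sub(X)$. In particular, a chain
with at least $\lambda$ blocks, $\lambda$ singular, has at least $2^\lambda$
types of subchains.
\end{lemma}

\begin{proof}
We use induction on $\nu$. Let $D$ consist of one point from each block, let
$s=\sub(X)$, and let $\lambda$ be least with $2^\lambda>s$. Then
$\aleph_0\le\lambda\le\nu$ and $2^{<\lambda}\le s$.

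(i) \emph{$D$ embeds neither $\lambda$ nor $\lambda^*$.} A copy of $\BZ$ lies
between any two points of $D$. So otherwise $X$ would embed $[u]$ for all
$2^\lambda$ labellings $u$ of $\lambda$, or of $\lambda^*$, by $\{1,2\}$. In
particular $\lambda$ is uncountable.

(ii) \emph{If $Z\subseteq D$ and $|Z|<\lambda$, then $D\setminus Z$ has fewer
than $\lambda$ convex components.} This is the classical count by restriction to
a dense set. Otherwise let $Y$ consist of $\lambda$ points from distinct
components, and put $\rho=|Z|+\aleph_0$. Then $\lambda\le2^\rho\le s$. For
$S\subseteq Y$, an isomorphism from $Z\cup S$ onto a fixed chain determines $S$
through its restriction to $Z$, because the points of $Y$ make distinct cuts in
$Z$. So each type arises from at most $\lambda^\rho=2^\rho$ sets $S$. This gives
$2^\lambda\le s$, which is false.

(iii) \emph{If $\lambda$ is regular, then $\nu=\lambda$.} By (ii), there is an
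increasing sequence $(Z_\xi)_{\xi<\lambda}$ of subsets of $D$ of size less than
$\lambda$ such that $Z_{\xi+1}$ meets every component of $D\setminus Z_\xi$.
Suppose $x\in D$ lies in no $Z_\xi$, and pick $z_\xi\in Z_{\xi+1}$ in the
component of $D\setminus Z_\xi$ containing $x$. The $z_\xi$ below $x$ increase
and those above $x$ decrease, contrary to (i). So $|D|=\lambda$.

It remains to refute the case where $\lambda$ is singular. Let $\chi=\cf\lambda$
and let $(\lambda_i)_{i<\chi}$ be an increasing cofinal sequence of infinite
cardinals, so that $\prod_i2^{\lambda_i}=2^\lambda$.

We claim that, given infinite cardinals $\mu_i<\lambda$ ($i<\chi$), there are
pairwise disjoint intervals $[a_i,b_i]$ of $D$ with more than $\mu_i$ points. An
interval with more than $\mu_i^+$ points has such a closed subinterval, so we
may ignore endpoints. Take $D_0\subseteq D$ of size $\lambda$, and call two of
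its points equivalent if fewer than $\lambda$ points of $D_0$ lie between them.
\begin{itemize}
\item If a class has size $\lambda$, we may assume that its part above some
point has size $\lambda$. The proper initial segments of this part have sizes
less than $\lambda$ and unbounded in $\lambda$, and we choose the intervals
consecutively.
\item If the sizes of the classes are less than $\lambda$ and unbounded in
$\lambda$, we choose $\chi$ of the classes.
\item If the sizes are bounded below $\lambda$, a transversal $Q$ has size
$\lambda$, and has $\lambda$ points between any two of its points. By (ii), $Q$
has no dense subset of size at most $\chi^+$. The density of a chain is at most
the successor of its cellularity (Kurepa, see \cite{T}), so $Q$ has $\chi$
disjoint non-empty open intervals.
\end{itemize}
This proves the claim. Let $X_i$ be the open interval $(a_i,b_i)$ of $X$.

Suppose $\lambda$ is a strong limit, and take $\mu_i=2^{\lambda_i}$. By Lemma
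\ref{lem:card}(3), $X_i$ embeds $\BZ\cdot\lambda_i^+$ or its reverse. So it
embeds $[m_i]$ for $2^{\lambda_i}$ words $m_i$ of cardinality $\lambda_i$. The
occurrences in the union of such copies are exactly the $m_i$, so the type of
the union determines $(m_i)_{i<\chi}$. Hence $s\ge2^\lambda$, a contradiction.

Otherwise $\lambda\le2^\rho$ for some $\rho<\lambda$, and so
$\lambda^\chi\le s$. Take $\mu_i=\lambda_i$. By Lemma \ref{lem:blocks}(3), $X_i$
has a subchain of size $\lambda_i^+$ with $\lambda_i^+$ blocks. By induction,
this subchain has at least $2^{\lambda_i}$ types of subchains $Y_i$. Consider
the chains $\bigcup_i(\{a_i\}\cup Y_i\cup\{b_i\})$. Each has at most $\lambda$
intervals of the form $(a,b)$, so each type arises from at most $\lambda^\chi$
sequences of types. Again $2^\lambda\le s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
We already know that $\sub(K)=\sub(K)^{\aleph_0}\ge\CC$, and Lemma
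\ref{lem:blocks}(2) gives $\sub(K)\le w(K)$. Put $\mu=\nu+\aleph_0$ and
$p=\prod_E(|E|+1)$, so that $w(K)=p^{\aleph_0}$. If $p\le2^\mu$, then
$w(K)=2^\mu$. The theorem then follows at once if $\nu$ is countable, and from
Lemma \ref{lem:count} otherwise.

Suppose $p>2^\mu$; we show that $\sub(K)\ge p$. The blocks with $|E|>\mu$ carry
the whole product $p$. By Lemma \ref{lem:blocks}(3) there is $S\subseteq K$ of
size at most $\mu$ such that, whenever $S\subseteq Y\subseteq K$, the blocks of
$Y$ are the sets $Y\cap E$.

If $|E|>\mu$, there are at least $|E|$ types of chains between $S\cap E$ and
$E$. Indeed, let $\kappa$ be regular with $\mu<\kappa\le|E|$. By Lemma
\ref{lem:blocks}(2) we may assume, up to reversal, that $E$ contains a copy of
$\kappa$. Add to $S\cap E$ the first $\alpha<\kappa$ points of this copy. The
result embeds $\alpha$. It is a sum, indexed by an interval of $\BZ$, of
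ordinals and reverse ordinals of size less than $\kappa$, so the ordinals that
it embeds are bounded below $\kappa$. We thus get $\kappa$ types, and $|E|$ is
the supremum of these $\kappa$.

So there are at least $p$ sequences of types $(Y\cap E)_E$. Each type of $Y$
arises from at most $\nu^\nu\le2^\mu$ of them, and hence $\sub(K)\ge p$.
\end{proof}

\subsection{The lower bound}

For $x\le y$ in $C$, say that $x$ and $y$ are in the same \emph{up-class} if
$f(x)\ge y$ for some self-embedding $f$. Composition shows that this is an
equivalence relation whose classes are intervals. \emph{Down-classes} are
defined dually. A cut is unstable exactly when it is interior both to an
up-class and to a down-class. In particular the ends of all these classes are
stable.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item If an up-class $B$ is not a singleton, then each $B_{\ge x}$ $(x\in B)$ is
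a right tail, and it embeds every subset of $B$ that is bounded below in $B$.
\item Every interval $I$ lies in a smallest interval $\widehat I$ with stable
ends.
\item If $J$ has stable ends, then a tail of $J$ has the same weight in $J$ as
in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x<y$ in $B$ and $f(x)\ge y$. Then $\max(f,\mathrm{id})$ is a
self-embedding which maps $B_{\ge x}$ into $B_{\ge y}$ and moves $y$ up.

(2) An unstable cut separates two points with a common up-class and a common
down-class, and all cuts between these points are unstable. So the lower parts
of the stable cuts are closed under unions and intersections.

(3) Only case (b) of Definition \ref{def:weight} depends on the ambient chain.
There $E\cap J$ is a non-empty initial segment of $E$. If $E$ is pure, then
$E\cap J\equiv E$. Otherwise no stable cut is interior to the head, by
\eqref{eq:head}. So $J$ contains the head, and Proposition \ref{prop:sur}
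applies.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $C=A+B$ be a stable cut. Suppose that $A',A''$ are siblings of $A$ in which
$A$ embeds cofinally, and $B',B''$ are siblings of $B$ in which $B$ embeds
coinitially. Then every isomorphism $g:A'+B'\to A''+B''$ maps $A'$ onto $A''$.
\end{lemma}

\begin{proof}
If not, we may assume by symmetry that $g$ sends a point of $A'$ into $B''$.
Compose $g$ with the given embeddings $C\to A'+B'$ and $A''+B''\to C$. By
cofinality, the result sends a point of $A$ into $B$. In the same way $g^{-1}$
yields a self-embedding sending a point of $B$ into $A$. This contradicts
stability.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\CF$ is a separated family of tails of $C$, then $\sib(C)\ge\wt\CF$.
\end{proposition}

\begin{proof}
If $\CF$ is split into finitely many parts, one of them has weight $\wt\CF$. By
symmetry there are thus two cases. In both, the intervals $\widehat I$
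($I\in\CF$) are pairwise disjoint.

\smallskip\noindent\emph{Case 1: all members are mixed right tails.}
Regard $\widehat I$ as a chain in its own right. The right tail $I$ lies in one
up-class $B$ of $\widehat I$. Take $x\in I$ and put $K_I=B_{\ge x}$. This is a
mixed right tail with $\sub(K_I)\ge\wt I$, and its upper end is a stable cut of
$\widehat I$.

Replace each $K_I$ by any one of the $\sub(K_I)$ siblings given by Lemma
\ref{lem:germ}. The result is a sibling of $C$. Consider an isomorphism between
two such results. By Lemma \ref{lem:cut} in $C$, it matches the two versions of
each $\widehat I$. By the same lemma in $\widehat I$, it matches the upper ends
of the two versions of $K_I$. These versions then have the same germ, so they
are the same choice. Hence $\sib(C)\ge\prod_I\sub(K_I)\ge\wt\CF$.

\smallskip\noindent\emph{Case 2: all members are left tails of type (b).}
Let $E_I$ be the maximal surordinal interval containing $I$. The $E_I$ are
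distinct, as $I$ is an initial segment of $E_I$. Call $I$ \emph{covered} if some
mixed right tail inside $\widehat I$ embeds $E_I$. Such a tail has weight at
least $\sib(E_I)$, so Case 1 deals with the covered members. We may assume that
no member is covered.

Replace each $E_I$ by an arbitrary sibling. A partition of a chain into
surordinal intervals is the partition into maximal ones exactly when no part is
immediately followed by a point. The $E_I$ and their siblings have no least
element, so this property is preserved. An isomorphism between two of the
resulting chains therefore induces an automorphism $\varphi$ of the chain of
maximal surordinal intervals of $C$, with $\varphi(E)\equiv E$ for all $E$.

Suppose $\varphi(E_I)\ne E_I$. Inverting $\varphi$ if necessary, assume
$\varphi(E_I)>E_I$. Both $\varphi$ and $\varphi^{-1}$ lift to self-embeddings of
$C$. So no stable cut is interior to the convex hull of
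$\bigcup_{n\in\BZ}\varphi^n(E_I)$, and this hull lies in $\widehat I$. The hull
of $\bigcup_{n\ge0}\varphi^n(E_I)$ is then a mixed right tail showing that $I$
is covered, a contradiction. So $\varphi$ fixes every $E_I$, and
$\sib(C)\ge\prod_I\sib(E_I)=\wt\CF$.
\end{proof}

\subsection{The upper bound}

An up-class is \emph{essential} if it embeds $1+\omega^*$; by Lemma
\ref{lem:classes}(1), so does each of its non-empty final segments. A down-class
is \emph{essential} if it embeds $\omega+1$. Call $C'\subseteq C$ \emph{normal}
if it contains the image of a self-embedding $f$ such that, for each
$z\in C\setminus C'$, either $f(z)>z$ and the up-class of $z$ is essential, or
$f(z)<z$ and its down-class is essential.

\begin{lemma}\label{lem:normal}
Every sibling of $C$ is isomorphic to a normal subchain.
\end{lemma}

\begin{proof}
Represent the sibling as $C_0$ with $f(C)\subseteq C_0\subseteq C$. If $f(z)>z$,
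let
\[ O=\{y:\ y\le f^n(z)\text{ and }z\le f^n(y)\text{ for some }n\}. \]
This is an $f$-invariant interval inside the up-class of $z$, and $f$ moves all
its points up. These intervals, with their duals for $f(z)<z$, partition the
points moved by $f$. Each $C_0\cap O$ is a sibling of $O$.

Suppose the up-class of $z$ is not essential, so that $O$ is a surordinal. We
claim that $\sib(O)=1$, and may assume that $O$ is not an ordinal. Put
$I_n=\{y\in O:f^n(y)<z\le f^{n+1}(y)\}$. Then $O_{<z}=\sum^*_nI_n$, and $f$
witnesses $I_{n+1}\le I_n\le[z,f(z))$. So the $I_n$ are ordinals, eventually
equal to some $\delta>0$. Thus $\beta(O)$ is a successor and
$\omega^{\beta(O)}=\delta\cdot\omega\le O_{\ge z}$. Proposition \ref{prop:sur}
gives the claim.

Adding to $C_0$ all such intervals $O$, and their duals, therefore leaves its
type unchanged and makes it normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
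By Proposition \ref{prop:lower}, it suffices to find a separated family $\CF$
with $\sib(C)\le\wt\CF$. We use induction on the cardinal $\sub(C)$.

Let $\CM$ be the set of essential up-classes and down-classes that are maximal
under inclusion among the essential classes. Every essential class lies in a
member of $\CM$. Two distinct members that meet are of opposite kinds, and they
overlap in a final segment of one and an initial segment of the other. Choose a
point in each overlap, and trim the two members so that they abut at that point.
This replaces the $B\in\CM$ by pairwise disjoint intervals $Z_B\subseteq B$ with
the same union. Every normal subchain contains the complement of this union.

Let $n_B$ be the number of types of $C'\cap Z_B$ with $C'$ normal. Then
$\sib(C)\le\prod_Bn_B$ by Lemma \ref{lem:normal}. We shall find a separated
family $\CF_B$ of tails inside $B$ with $n_B\le\wt{\CF_B}$. The union of the
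$\CF_B$ over the up-classes in $\CM$ is separated, and so is the union over the
remaining members. The heavier of these two unions is then the required family.
Below, $C'$ is a normal subchain with witness $f$.

\smallskip\noindent\emph{Case 1: $B$ is not mixed.}
By symmetry, assume that $B$ is a down-class and a surordinal. It is an initial
segment of a maximal surordinal interval $E$, and each $B_{\le x}$ is a left
tail of weight $\sib(E)$. If $E$ is pure, then $B\equiv E$. Otherwise $B$ is the
head of $E$, by \eqref{eq:head} and because each $B_{\le x}$ is pure. In both
cases $\sib(B)=\sib(E)$. So it suffices to show that $C'\cap Z_B\equiv B$.

The map $h=\min(f,\mathrm{id})$ sends each initial segment of $B$ into itself,
and $h(z)\in C'$ unless $z$ lies in an essential up-class. If no essential
up-class meets $B$, then $Z_B=B$ and $h$ embeds $B$ in $C'\cap Z_B$. Suppose an
essential up-class $B'$ meets $B$. It extends above $B$, because its final
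segments embed $1+\omega^*$. By maximality it does not contain $B$. So $E$ is
pure by \eqref{eq:head}, and there is $y\in B$ below $B'$. Now $h$ embeds
$B_{\le y}\equiv B$ in $C'\cap Z_B$.

\smallskip\noindent\emph{Case 2: $B$ is mixed.}
By symmetry, assume that $B$ is an up-class. Fix a mixed right tail
$K=B_{\ge x}$ and put $s=\sub(K)=s^{\aleph_0}$. If $\sub(Z_B)\le s$, take
$\CF_B=\{K\}$. Assume from now on that $\sub(Z_B)>s$. Lemma
\ref{lem:classes}(1) then has the following consequences.
\begin{itemize}
\item $B$ was not trimmed on the left, and $B\not\le K$.
\item The coinitiality $\rho$ of $B$ is uncountable, since otherwise
$\sub(B)\le s^{\aleph_0}$. Also $\rho\le s$, since $\alpha^*\le K$ for all
$\alpha<\rho$.
\item No $B_{\le y}$ is a reverse surordinal. Otherwise it is a reverse ordinal
whose proper final segments embed in $K$, so it has at most $s$ points, and
$\sub(B)\le s$.
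\end{itemize}

Suppose a down-class contains some $B_{\le y}$. It is essential, by the last
item. It has no point below $B$, for otherwise $B$ would be non-maximal or
trimmed on the left. So $I=B_{\le y}$ is a mixed left tail, and
$n_B\le\sub(I)\cdot s$. One of $\{I\}$ and $\{K\}$ will do as $\CF_B$.

We may thus assume that every down-class meeting $B$ has a point of $B$ below
it. Then $f(B)\subseteq B$, and $f(B)$ is coinitial in $B$ because $B\not\le K$.
Fix a decreasing coinitial sequence $(x_i)_{i<\rho}$ in $Z_B$, and put
\[ T_\delta=\bigcup_{i<\delta}B_{\ge x_i},\qquad
   J(\delta,\varepsilon)=T_\varepsilon\setminus T_\delta. \]
Let $\Gamma$ be the club of non-zero limit ordinals $\delta<\rho$ such that, for
each $i<\delta$, some $x_j$ with $j<\delta$ lies below the down-class of $x_i$.
For $\delta\in\Gamma$, the lower end of $T_\delta$ is interior to no down-class,
so it is stable. From now on $J$ denotes an interval $J(\delta,\varepsilon)$
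with $\delta<\varepsilon$ in $\Gamma$.

Each $J$ embeds in $K$, so $\sub(J)\le s<\sub(C)$. By induction and Lemma
\ref{lem:classes}(3), $\sib(J)=\wt{\mathcal G_J}$ for a family $\mathcal G_J$ of
pairwise disjoint tails inside $J$, which we take to have weights greater than
$1$. Discarding an initial segment of $\Gamma$, we may assume that
$\kappa=\sup_J\sib(J)$ does not decrease when a further proper initial segment
is discarded. Note that $\kappa\le s$.

Let $\Gamma_f$ be the club of $\delta\in\Gamma$ such that for each $i<\delta$
there is $j<\delta$ with $x_j\le f(x_i)$ and $f(x_j)<x_i$. For such $\delta$,
both $T_\delta$ and $B\setminus T_\delta$ are $f$-invariant. Hence
$C'\cap J(\delta,\varepsilon)$ is a sibling of $J(\delta,\varepsilon)$ for
consecutive $\delta,\varepsilon\in\Gamma_f$. These intervals partition
$B\setminus T_{\delta_0}$, where $\delta_0=\min\Gamma_f$, and
$C'\cap Z_B\cap T_{\delta_0}$ embeds in $K$. If $\kappa=1$ we get
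$n_B\le\rho\cdot s=s$. Otherwise we get $n_B\le2^\rho\cdot s\cdot\kappa^\rho$.
In both cases
\[ n_B\le s\cdot\kappa^\rho. \]
If $\kappa^\rho\le s$, take $\CF_B=\{K\}$. Otherwise let $\mu$ be the least
cardinal with $\mu^\rho>s$. Then $2\le\mu\le\kappa$ and
$n_B\le s^\rho=\mu^\rho$. If $\mu>2$, then $\alpha^\rho<\mu$ for all
$\alpha<\mu$ by minimality, and $\cf\mu\le\rho$ since $\mu^\rho>\mu$.

\smallskip\noindent\emph{Claim. For every cardinal $\alpha<\mu$ there are
arbitrarily large $\delta\in\Gamma$ such that some $J(\delta,\varepsilon)$
contains a tail of weight greater than $\alpha$.}

For $\mu=2$ this follows from $\kappa\ge2$. Let $\mu>2$, and suppose that the
claim fails for some $\alpha$, which we may take infinite. Discard an initial
segment of $\Gamma$ so that all tails inside the intervals $J$ have weight at
most $\alpha$.

Consider the $J$ with $\sib(J)>\alpha^\rho$; they exist since
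$\alpha^\rho<\mu\le\kappa$. By Lemma \ref{lem:card}(1), such a $\sib(J)$ is a
power $\chi^{\lambda_J}$ with $\chi\le\alpha$ and $\lambda_J\le|\mathcal G_J|$.
It follows that $\lambda_J>\rho$ and $\sib(J)=\alpha^{\lambda_J}$. Then
$\sib(J)^\rho=\sib(J)\le s$, so $\sib(J)<\mu$. As $\kappa\ge\mu$, these values
are cofinal in $\mu$. By Lemma \ref{lem:card}(2), all but finitely many of the
values are of the form $2^{\lambda_J}$. So the cardinals $2^{\lambda_J}$ are
less than $\mu$ and cofinal in it.

Hence $\lambda=\sup_J\lambda_J$ is not attained. It is singular, since there are
only $\rho<\lambda$ intervals $J$. For each $J$, the chain $K$ has $\lambda_J$
disjoint non-simple intervals, and so at least $\lambda_J$ blocks. Lemma
\ref{lem:count} gives $s\ge2^\lambda$. But $2^\lambda\ge\mu$, so
$2^\lambda=(2^\lambda)^\rho\ge\mu^\rho>s$. This contradiction proves the claim.

\smallskip
Split $\rho$ into $\rho$ sets of size $\rho$. Using the claim, choose
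recursively tails $I_\xi$ ($\xi<\rho$) inside pairwise disjoint intervals $J$,
so that their weights have supremum at least $\mu$ on each of these sets. This
is possible because $\mu=2$ or $\cf\mu\le\rho$. The family
$\CF_B=\{I_\xi:\xi<\rho\}$ is separated, and $\wt{\CF_B}\ge\mu^\rho\ge n_B$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:scattered}]
Write $C=C_0+\dots+C_{n-1}$ as in the statement. A single tail is a separated
family, which gives one inequality. For the other, take a separated family of
weight $\sib(C)$ whose members have weight greater than $1$. Shrink each member,
without changing its weight, to a final or initial segment inside one $C_i$. It
suffices to bound the product of the weights inside each $C_i$ by $\wt{C_i}$.

Suppose $C_i$ is mixed. The members inside it form a separated family of the
chain $C_i$. By Proposition \ref{prop:sur}, their weights in $C_i$ are at least
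their weights in $C$. So the product is at most $\sib(C_i)\le\wt{C_i}$. If $C_i$
is not mixed, say it is a surordinal, then every member inside it is an initial
segment of it. So there is at most one, and it has weight $\wt{C_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:omega}]
Apply Lemma \ref{lem:card}(1) to the infinite weights in a family of weight
$\sib(C)$. The set $\Lambda'$ must be finite, so $\sib(C)$ is the weight of a
single tail. Weights of mixed tails and the cardinals $t(\beta)$ equal their own
$\aleph_0$-th powers. By Proposition \ref{prop:sur}, the only remaining
possibility is the one stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectrum}]
By Proposition \ref{prop:sur} and Theorem \ref{thm:weight}, each weight is a
product of at most $\mu$ infinite cardinals, each at most $\mu$. So is
$\sib(C)$, and Lemma \ref{lem:card}(1) gives the stated form. Conversely,
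$\sib(\kappa\cdot\omega^*)=\kappa$. For infinite $\lambda$, the scattered chain
$(\kappa\cdot\omega^*)\cdot\lambda$ is a mixed right tail with $\lambda$ blocks
of size $\kappa$, so it has $\kappa^\lambda$ siblings.
\end{proof}

\subsection{The exceptional case}

The principle $\diamondsuit^+$ provides countable sets $\CA_\delta$ of subsets
of $\delta$, for $\delta<\omega_1$, with this property: for each
$A\subseteq\omega_1$ there is a club $\Gamma$ such that $A\cap\delta$ and
$\Gamma\cap\delta$ lie in $\CA_\delta$ for all $\delta\in\Gamma$. It implies CH.
Building a Suslin tree whose levels are closed under the isomorphisms guessed by
$\diamondsuit^+$ is a known method. It is used by Hajnal, Nagy and L.~Soukup
\cite{HNS} and by D.~Soukup \cite{S}, who repairs a construction of Baumgartner
\cite{B}. We adapt it to automorphisms of a coloured chain.

\begin{proof}[Proof of Theorem \ref{thm:diamond}]
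Split $\BQ$ into dense sets $Q_0,Q_1,Q_2$. By CH, fix an injection $e$ from the
set of sequences of rationals of countable length into $\omega_1$. We build a
tree $T$ of sequences from $Q_0$, closed under initial segments, with countable
levels $T_\delta$ ($\delta<\omega_1$). Every node will have extensions at all
higher levels, and $T_{\delta+1}=\{t^\frown q:t\in T_\delta,\ q\in Q_0\}$. Put
\[ L_\delta=\{t^\frown q:t\in T_{<\delta},\ q\in Q_1\cup Q_2\},\qquad
   M_\delta=L_\delta\cup T_\delta,\qquad L=\bigcup_\delta L_\delta, \]
all ordered lexicographically. Then $L$ is dense and has size $\aleph_1$. Let
$X_0$ be the set of elements of $L$ that end in $Q_1$. For a set $N$ of
sequences, $N[t]$ denotes the set of its members extending $t$.

\smallskip\noindent\emph{Attempts.} Let $t\in T$ have length $\gamma_0$, let
$A\subseteq\omega_1$, and let $\Gamma$ be closed. Call a limit ordinal
$\gamma>\gamma_0$ \emph{good} if $e(L_\gamma)\subseteq\gamma$ and every node of
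$T_{<\gamma}[t]$ has extensions in $L_\gamma$ both inside and outside
$e^{-1}(A)$. Let $\Gamma'$ be the closed set consisting of $\gamma_0$ and the
good ordinals of $\Gamma$.

For $\gamma\in\Gamma'$ we try to define an automorphism $h_\gamma$ of
$M_\gamma[t]$ which preserves $T_\gamma[t]$ and maps $L_\gamma[t]\cap e^{-1}(A)$
onto $L_\gamma[t]\cap X_0$. For $\beta<\gamma$ in $\Gamma'$, we require that
$h_\gamma$ agree with $h_\beta$ on $L_\beta[t]$, and that it map $M_\gamma[s]$
onto $M_\gamma[h_\beta(s)]$ for $s\in T_\beta[t]$. We start with the identity on
$\{t\}$.

Let $\beta<\gamma$ be consecutive in $\Gamma'$ and $s\in T_\beta[t]$. The chain
$M_\gamma[s]$ is countable and has no endpoints. Since $\gamma$ is good, its
nodes, its points of $L$ inside $e^{-1}(A)$, and its points of $L$ outside
$e^{-1}(A)$ form three dense sets. The same holds with $X_0$ in place of
$e^{-1}(A)$. So the back-and-forth argument provides $h_\gamma$, and we select
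it by a fixed choice function.

At a limit point $\gamma$ of $\Gamma'$, the earlier maps induce a permutation of
the cofinal branches of $T_{<\gamma}$ through $t$. If it maps $T_\gamma[t]$ onto
itself, it defines $h_\gamma$; otherwise the attempt fails. Below $\delta$, the
attempt depends only on $t$, $A\cap\delta$, $\Gamma\cap\delta$ and
$T_{<\delta}$.

\smallskip\noindent\emph{Limit levels.} Let $\delta$ be a limit ordinal. The
cofinal branches of $T_{<\delta}$ form a Polish space, a basic open set being
the set of branches through a node. Consider the attempts with
$t\in T_{<\delta}$ and $A,\Gamma\in\CA_\delta$, where $\Gamma$ is closed in
$\delta$, for which $\Gamma'$ is cofinal in $\delta$ and there is no failure
below $\delta$. Each induces a homeomorphism of this space, equal to the
identity on the branches that avoid $t$. Let $G$ be the countable group they
generate.

Consider also each $A\in\CA_\delta$ such that every node of $T_{<\delta}$ has an
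extension in $T_{<\delta}\cap e^{-1}(A)$. The branches meeting this set form a
dense open set. By Baire's theorem, there is a countable dense $G$-invariant set
of branches contained in all these open sets. We take it as $T_\delta$.

\smallskip\noindent\emph{Verification.} Say that $X\subseteq L$ \emph{splits
above} $t$ if every node of $T[t]$ has extensions in $X$ and in $L\setminus X$.
In that case take $A=e(X)$, with the club $\Gamma$ given by $\diamondsuit^+$.
Then $\Gamma'$ is a club, and the choice of the limit levels ensures that the
attempt never fails. We obtain an automorphism of $L[t]$ mapping $X[t]$ onto
$X_0[t]$.

Now let $X\subseteq L$ be arbitrary. Let $U$ be the set of nodes $t$ such that
$L[t]\subseteq X$, or $L[t]\cap X=\emptyset$, or $X$ splits above $t$. It is
closed under extension, and every node has an extension in it. Choose a limit
$\delta$ such that $e(U)\cap\delta\in\CA_\delta$, $e(T_{<\delta})\subseteq\delta$,
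and every node of $T_{<\delta}$ has an extension in $U\cap T_{<\delta}$. Then
$T_\delta\subseteq U$.

The sets $L[t]$ with $t\in T_\delta$ are disjoint intervals covering
$L\setminus L_\delta$. So some automorphism of $L$ takes $X$ to a set whose
trace on each of them is $\emptyset$, $L[t]$ or $X_0[t]$. Such a set is
determined by $\delta$, a subset of $L_\delta$ and a map $T_\delta\to3$. There
are only $\aleph_1\cdot\CC=\aleph_1$ possibilities.

Finally, $L\cdot\omega$ is a mixed right tail with $\aleph_1$ singleton blocks,
and
\[ \CC\le\sub(L\cdot\omega)\le\sub(L)^{\aleph_0}\le\aleph_1^{\aleph_0}=\aleph_1. \]
Corollary \ref{cor:scattered} completes the proof.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} holds for all chains, and its only ingredient that is not
always explicit is $\sub(K)$ in the second alternative of Theorem
\ref{thm:weight}. Theorem \ref{thm:diamond} shows that this number can be as
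small as the lower bound $2^{<\nu}$. We do not know whether it can lie strictly
between the two bounds. By the proof of Corollary \ref{cor:spectrum}, this is
the only obstacle to the following analogue of the trichotomy for countable
chains.

\begin{problem}
Is it provable in ZFC that every chain of cardinality $\aleph_1$ has $1$,
$\aleph_0$, $\aleph_1$, $\CC$ or $2^{\aleph_1}$ siblings?
\end{problem}

\end{document}
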